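\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\AGraph}{\Gamma_{\mathcal{A}}}
\newcommand{\EGraph}{\Gamma_{\mathcal{E}}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Span}{span}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exam}{Example}
\newproof{proof}{Proof}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}

\title{Amorphic schemes and fusions of pairs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Dam, Koolen, and Xiong proved that a symmetric association scheme is amorphic whenever the graph formed by its fusing pairs of relations is connected and is not a path. We give a short proof of this theorem from the orthogonality of the two standard bases of the Bose-Mesner algebra. The same argument shows that in every symmetric scheme, each component of this graph is a path or a complete graph, and that the graph is isomorphic to its analogue for idempotents. This answers two questions of those authors.
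\end{abstract}

\begin{keyword}
association schemes, amorphic, fusion schemes, Bose-Mesner algebra

\textit{AMS subject classification:} 05E30
\end{keyword}

\end{frontmatter}

\section{Introduction}

Merging non-trivial relations of an association scheme usually destroys the scheme. The schemes that survive all such mergers are called amorphic.

Their study goes back to Gol'fand, Ivanov, and Klin \cite{GIK} and to Ito, Munemasa, and Yamada \cite{IMY}. By these papers, a scheme with at least three classes is amorphic exactly when its non-trivial relations are strongly regular graphs, all of Latin square type or all of negative Latin square type. Strong regularity alone does not suffice \cite{D3}. The subject is surveyed in \cite{vDM}.

Van Dam, Koolen, and Xiong \cite{DKX} studied what can be deduced from mergers of just two relations. To a $d$-class scheme they attached two graphs on $\{1,\ldots,d\}$. The edges of the \emph{fusing-relations graph} $\AGraph$ are the pairs of relations whose merger is again a scheme, and the \emph{fusing-idempotents graph} $\EGraph$ is defined in the same way from the idempotents.

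\begin{exam}\label{ex:grid}
Take the cells of an $m\times n$ grid, with $m,n\geq 2$. Let two distinct cells be in relation $A_1$ if they share a row, in $A_2$ if they share a column, and in $A_3$ otherwise. Either of $A_1$ and $A_2$ can be merged with $A_3$, whereas $A_1+A_2$ is strongly regular only for $m=n$. So $\AGraph$ is a triangle if $m=n$, and a path if $m\neq n$.
\end{exam}

Paths of every length occur, as do the graphs $K_{d-1}\sqcup K_1$ for $d\geq 4$ \cite[Examples~2 and~3]{DKX}. The main theorem of \cite{DKX}, Theorem~6.3 there, states that a scheme is amorphic if $\AGraph$ is connected and is not a path. Its proof combines a theorem on relations of (negative) Latin square type, a lemma on contracting edges of $\AGraph$, a case analysis of $4$-class eigenmatrices, and two inductions. It also draws on results from \cite{D3,vDM,GIK,IMY}. Since then, Xiong \cite{X} has extended the contraction method to triples. It has also been shown that relations of strictly Latin square type and of strictly negative Latin square type cannot occur in one scheme (see \cite{DKX2}, where this is credited to Rozho\v{n}, \v{S}\'amal, and Z\'ame\v{c}n\'ik). That shortens the first ingredient, but not the others. We know of no other proof of the theorem.

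The proof given here, of Theorem~\ref{thm:main}, needs none of these ingredients. A pair of relations fuses precisely when the difference of the two normalized relations is parallel to a difference of two normalized idempotents. As both the relations and the idempotents form orthogonal bases, what remains is a short computation with inner products. This computation does not require connectedness, so it also settles the two questions about $\AGraph$ and $\EGraph$ raised in \cite[Section~8]{DKX}.

Several ideas have earlier sources. Lemma~\ref{lem:parallel} is a geometric form of the Bannai-Muzychuk criterion \cite{Bannai}, \cite[Lemma~2.48]{BBIT} for a single pair, and the resulting bijection between fusing pairs is \cite[Lemma~3.1]{DKX}. The proof of Proposition~\ref{prop:pairs} is an instance of the fact that the supremum of two schemes is a scheme; see Bailey \cite{Bailey}. Treating vertices of degree at least three and cycles as the two cases follows \cite{DKX}. Representing edges by differences of orthogonal vectors, and telling stars from triangles, are familiar from the theory of line graphs \cite{CGSS,Whitney}. None of these results is assumed below.

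Section~\ref{sec:pre} sets up the criterion for a pair to fuse. Section~\ref{sec:pairs} deals with schemes in which all pairs fuse, and Section~\ref{sec:notapath} proves the main theorem. In Section~\ref{sec:dual} we derive the dual theorem and show that $\AGraph$ and $\EGraph$ are isomorphic. Section~\ref{sec:final} contains some remarks and questions.

\section{Preliminaries}\label{sec:pre}

\subsection{Association schemes}

A (symmetric) \emph{$d$-class association scheme} is a set $\R=\{A_0=I,A_1,\ldots,A_d\}$ of nonzero symmetric $01$-matrices of order $v$, called \emph{relations}, whose sum is the all-ones matrix $J$ and whose real span $\A$ is closed under matrix multiplication. The algebra $\A$ is the \emph{Bose-Mesner algebra} of $\R$. We write $[d]=\{1,\ldots,d\}$.

We use only the following textbook facts \cite[Chapter~2]{BBIT}. Each $A_i$ has constant row sum $k_i$. The algebra $\A$ has a basis of \emph{minimal idempotents} $E_0=\frac1vJ,E_1,\ldots,E_d$, which sum to $I$ and satisfy $E_pE_q=\delta_{pq}E_p$. We denote the rank of $E_p$ by $m_p$.

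Give $\A$ the inner product $\langle M,N\rangle=\tr(MN)$. Both bases are orthogonal, since $\langle A_i,A_j\rangle=\delta_{ij}vk_i$ and $\langle E_p,E_q\rangle=\delta_{pq}m_p$. Put
\[
x_i=\frac{A_i}{vk_i},\qquad y_p=\frac{E_p}{m_p},\qquad x_{ij}=x_i-x_j,\qquad y_{pq}=y_p-y_q,
\]
where the two indices of a difference are always distinct elements of $[d]$. For $M\in\A$, the number $\langle M,x_i\rangle$ is the coefficient of $A_i$ in $M$, and $\langle M,y_p\rangle$ is the coefficient of $E_p$. Hence the orthogonal complements of the differences in $\A$ are
\begin{equation}\label{eq:perp}
\begin{aligned}
x_{ij}^{\perp}&=\Span\bigl(\{A_i+A_j\}\cup\{A_h: h\neq i,j\}\bigr),\\
y_{pq}^{\perp}&=\Span\bigl(\{E_p+E_q\}\cup\{E_r: r\neq p,q\}\bigr).
\end{aligned}
\end{equation}
Because the $x_i$ are nonzero and mutually orthogonal, $x_{ij}$ and $x_{h\ell}$ are parallel exactly when $\{i,j\}=\{h,\ell\}$, and orthogonal exactly when $\{i,j\}$ and $\{h,\ell\}$ are disjoint. The same holds for the $y_{pq}$.

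\subsection{Fusions}

For a partition $\pi$ of $[d]$, let $\R_\pi$ consist of $I$ and the matrices $\sum_{i\in S}A_i$ for $S\in\pi$. Then $\R_\pi$ is a scheme if and only if its span is closed under multiplication. The scheme $\R$ is \emph{amorphic} if this holds for every $\pi$.

The pair $\{A_i,A_j\}$ \emph{fuses} if replacing $A_i$ and $A_j$ by their sum gives a scheme. By \eqref{eq:perp}, this means that $x_{ij}^\perp$ is closed under multiplication. Likewise, $\{E_p,E_q\}$ \emph{fuses} if $y_{pq}^\perp$ is the Bose-Mesner algebra of a scheme. The index pairs of these two kinds are the edges of $\AGraph$ and $\EGraph$, respectively.

\begin{lemma}\label{lem:parallel}
The pair $\{A_i,A_j\}$ fuses if and only if $x_{ij}$ is parallel to some $y_{pq}$. The pair $\{E_p,E_q\}$ fuses if and only if $y_{pq}$ is parallel to some $x_{ij}$.
\end{lemma}

\begin{proof}
If $x_{ij}$ and $y_{pq}$ are parallel, then $x_{ij}^\perp=y_{pq}^\perp$. By \eqref{eq:perp}, the latter space is closed under multiplication, so both pairs fuse.

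Suppose that $\{A_i,A_j\}$ fuses. The new scheme has $d$ minimal idempotents, each of which, being an idempotent of $\A$, is a sum of distinct $E_r$. They add up to $I$ and include $E_0$, so they are $E_p+E_q$ and the remaining $E_r$, for some distinct $p,q\in[d]$. Hence $x_{ij}^\perp=y_{pq}^\perp$.

Similarly, if $\{E_p,E_q\}$ fuses, then the $d$ relations of the new scheme are sums of distinct $A_h$ that add up to $J$ and include $A_0$. Hence $y_{pq}^\perp=x_{ij}^\perp$ for some distinct $i,j\in[d]$. \qed
\end{proof}

For an edge $e=\{i,j\}$ of $\AGraph$, let $e^*$ be the pair $\{p,q\}$ for which $y_{pq}$ is parallel to $x_{ij}$. By Lemma~\ref{lem:parallel} and the observation following \eqref{eq:perp}, the map $e\mapsto e^*$ is a bijection from the edges of $\AGraph$ to the edges of $\EGraph$, and
\begin{equation}\label{eq:meet}
e\cap f=\emptyset\quad\Longleftrightarrow\quad e^*\cap f^*=\emptyset ,
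\end{equation}
since both sides express the orthogonality of the same two lines in $\A$.

\section{All pairs}\label{sec:pairs}

We start with the case of a complete graph, which is \cite[Theorem~3.2]{DKX}.

\begin{prop}\label{prop:pairs}
If $\AGraph$ is complete, then $\R$ is amorphic.
\end{prop}

\begin{proof}
Let $\pi$ be a partition of $[d]$. The span of $\R_\pi$ consists of the elements of $\A$ in which $A_i$ and $A_j$ have equal coefficients whenever $i$ and $j$ lie in the same part. It is thus an intersection of spaces $x_{ij}^\perp$. Each of these is closed under multiplication, and hence so is the intersection. \qed
\end{proof}

\section{Not a path}\label{sec:notapath}

The following lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
If a vertex $i$ of $\AGraph$ has two distinct non-adjacent neighbors $j$ and $h$, then $i$ has degree $2$ and lies on no cycle.
\end{lemma}

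\begin{proof}
The pairs $\{i,j\}^*$ and $\{i,h\}^*$ are distinct, and they meet by \eqref{eq:meet}. So there are distinct $p,q,r$ and nonzero reals $a,b$ such that $x_{ij}=a\,y_{pq}$ and $x_{ih}=b\,y_{pr}$. Subtracting gives
\[
x_{jh}=(b-a)\,y_p+a\,y_q-b\,y_r .
\]
If $a=b$, then $x_{jh}=a\,y_{qr}$, and $j$ and $h$ would be adjacent by Lemma~\ref{lem:parallel}. So $a\neq b$, and therefore
\begin{equation}\label{eq:nonzero}
\langle x_{jh},y_p\rangle\neq 0 .
\end{equation}

Suppose that $i$ has a third neighbor $\ell$. By \eqref{eq:meet}, the pair $\{i,\ell\}^*$ meets both $\{p,q\}$ and $\{p,r\}$. It is not contained in $\{p,q,r\}$, for otherwise $x_{i\ell}$ would lie in $\Span\{y_{pq},y_{pr}\}=\Span\{x_{ij},x_{ih}\}$. Hence $x_{i\ell}=c\,y_{ps}$ with $c\neq0$ and $s\notin\{p,q,r\}$. As $\{j,h\}$ and $\{i,\ell\}$ are disjoint, we obtain
\[
0=\langle x_{jh},x_{i\ell}\rangle=c\,\langle x_{jh},y_p\rangle,
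\]
contradicting \eqref{eq:nonzero}. So $i$ has degree $2$.

Suppose that $i$ lies on a cycle. Then some path from $j$ to $h$ avoids $i$. An edge $f=\{t,u\}$ of this path is not $\{j,h\}$, so it is disjoint from $\{i,j\}$ or from $\{i,h\}$. By \eqref{eq:meet} we have $p\notin f^*$, and hence $\langle x_{tu},y_p\rangle=0$. Summing along the path gives $\langle x_{jh},y_p\rangle=0$, again contradicting \eqref{eq:nonzero}. \qed
\end{proof}

\begin{prop}\label{prop:components}
Every connected component of $\AGraph$ is a path or a complete graph.
\end{prop}

\begin{proof}
A component with all degrees at most $2$ is a path or a cycle, and by Lemma~\ref{lem:key} such a cycle is a triangle.

Now let $i$ have degree at least $3$. By Lemma~\ref{lem:key}, $i$ and its neighbors form a clique $K$. Every neighbor $j$ of $i$ then has degree at least $3$ as well. So, by the same lemma, all neighbors of $j$ other than $i$ are adjacent to $i$. Thus no edge leaves $K$, and $K$ is the component of $i$. \qed
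\end{proof}

The theorem of Van Dam, Koolen, and Xiong follows at once.

\begin{thm}\label{thm:main}
Let $\R$ be a $d$-class association scheme with $d\geq3$. If its fusing-relations graph is connected and is not a path, then $\R$ is amorphic.
\end{thm}

\begin{proof}
The graph is complete by Proposition~\ref{prop:components}, so Proposition~\ref{prop:pairs} applies. \qed
\end{proof}

\section{Dualization}\label{sec:dual}

No new tools are needed for idempotents. Lemma~\ref{lem:parallel} describes $\AGraph$ and $\EGraph$ symmetrically in terms of the orthogonal families $(x_i)$ and $(y_p)$, and the proofs of Lemma~\ref{lem:key} and Proposition~\ref{prop:components} use only this description. Interchanging the two families shows that every component of $\EGraph$ is also a path or a complete graph.

\begin{thm}\label{thm:iso}
For every association scheme, the graphs $\AGraph$ and $\EGraph$ are isomorphic, and they are disjoint unions of paths and complete graphs.
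\end{thm}

\begin{proof}
Only the isomorphism remains to be shown. Two edges lie in the same component exactly when they are linked by a sequence of edges in which consecutive ones meet. So by \eqref{eq:meet}, the map $e\mapsto e^*$ induces a bijection between the components of $\AGraph$ and of $\EGraph$ that have at least one edge. Corresponding components have equally many edges.

A component is a complete graph on at least three vertices if it has three pairwise intersecting edges, and is a path otherwise. By \eqref{eq:meet}, corresponding components are of the same kind, and hence they are isomorphic. Finally, both graphs have $d$ vertices, so they also have equally many isolated vertices. \qed
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:iso} together give the dual of the main theorem, first proved in \cite[Section~7]{DKX}.

\begin{prop}
Let $\R$ be a $d$-class association scheme with $d\geq3$. If its fusing-idempotents graph is connected and is not a path, then $\R$ is amorphic.
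\end{prop}

\section{Final remarks and problems}\label{sec:final}

Van Dam, Koolen, and Xiong \cite[Section~8]{DKX} asked whether $\AGraph$ and $\EGraph$ can fail to be isomorphic, and whether their components are always paths or cliques. By Theorem~\ref{thm:iso}, the answers are no and yes. We leave open which disjoint unions of paths and complete graphs actually occur.

Section~\ref{sec:notapath} is a statement about any two orthogonal families in a Euclidean space. In particular, neither the signs of the eigenvalues nor the integrality of any parameter plays a role. The side result \cite[Theorem~4.1]{DKX} on relations of (negative) Latin square type is neither used nor reproved here.

Finally, a fusing triple of relations corresponds to a plane that is spanned both by differences $x_{ij}$ and by differences $y_{pq}$. Does this lead to an equally short proof of Xiong's theorem \cite{X} on fusing triples?

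\end{document}
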